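# Finite height local systems: classification and a pointwise criterion for semistability

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the finite height local systems on a small affine semistable formal scheme. Up to isogeny, they are exactly the twists of semistable local systems with non-negative weights by an action of an explicit finite group. This gives the full relative form of Gao's theorem, for every prime and with an optimal cover. Potential semistability already follows from finite height at a Zariski dense set of Teichmüller points. We also show that semistability of an arbitrary local system can be tested on such a set together with one further point.

## 1. Introduction

### 1.1. Setting

Let $p$ be any prime. Let $K$ be a complete discretely valued field of mixed characteristic $(0,p)$ with perfect residue field $k$. Fix a uniformizer $\pi$ with Eisenstein polynomial $E(u)\in W(k)[u]$. Let $X=\operatorname{Spf}R$ be connected, with $R$ $p$-completely étale over
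$$\mathcal O_K\langle T_1,\dots,T_r,T_{r+1}^{\pm1},\dots,T_d^{\pm1}\rangle/(T_1\cdots T_r-\pi),\qquad 1\le r\le d.$$
Let $\mathcal X$ be its generic fibre, $\bar R$ the normalization of $R$ in a universal pro-finite-étale cover of $R[1/p]$, and $G$ the Galois group. We identify local systems on $\mathcal X$ with representations of $G$.

Fix compatible roots $T_i^{1/p^n}$ and primitive roots of unity $\zeta_{p^n}$, and put $\pi_n=\prod_{i\le r}T_i^{1/p^n}$. Then
$$X_n=\operatorname{Spf}R[T_1^{1/p^n},\dots,T_d^{1/p^n}]$$
is a formal scheme of the same type over $K(\pi_n)$. Its generic fibre $\mathcal X_n$ is a connected finite étale cover of $\mathcal X$ of degree $p^{nd}$. Let $G_n\subset G$ be its group and $G_\infty=\bigcap G_n$.

Define $c:G\to\mathbb Z_p^d$ by $g(T_i^{1/p^n})=\zeta_{p^n}^{c_i(g)}T_i^{1/p^n}$. Then $c(gg')=c(g)+\chi(g)c(g')$, where $\chi$ is the cyclotomic character, and $c$ identifies $G/G_n$ with $(\mathbb Z/p^n)^d$. Put
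$$p^m=\#\mu_{p^\infty}(K^{\rm ur}),\qquad \Delta=(\mathbb Z/p^m)^d,\qquad \bar c=c\bmod p^m.$$

Let $\mathfrak S$ be the Breuil–Kisin ring of $X$. It is the $(p,u)$-completely étale algebra over $W(k)[T_1,\dots,T_r,T_{r+1}^{\pm1},\dots,T_d^{\pm1}]$ with $\mathfrak S/E=R$, where $u=T_1\cdots T_r$. Its Frobenius $\varphi(T_i)=T_i^p$ is finite flat. A $\mathbb Z_p$-local system $\mathbb L$ has a covariant étale $\varphi$-module $\mathcal M(\mathbb L)$ over $\mathcal O_{\mathcal E}=\mathfrak S[1/E]^\wedge_p$, which depends only on $\mathbb L|_{G_\infty}$.

A *Kisin lattice* in an étale $\varphi$-module $\mathcal M$ is a finite $\mathfrak S$-submodule $\mathfrak M$ such that:

- $\mathcal O_{\mathcal E}\otimes\mathfrak M=\mathcal M$;
- $\mathfrak M[1/p]$ and $\mathfrak M[1/E]$ are projective, with intersection $\mathfrak M$;
- $\varphi^*\mathfrak M=\mathfrak S\varphi(\mathfrak M)$ agrees with $\mathfrak M$ after inverting $E$.

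We say that $\mathbb L$ has *height $\le h$* if $\mathcal M(\mathbb L)$ has a Kisin lattice with $E^h\mathfrak M\subset\varphi^*\mathfrak M\subset\mathfrak M$. Up to a duality convention, this is the definition in [Mon].

### 1.2. Previous results

For $X=\operatorname{Spf}\mathcal O_K$, Gao [Gao1, Thm. 1.1.16] proved that $\mathbb L$ has finite height if and only if $\mathbb L[1/p]|_{G_m}$ extends to a semistable representation of $G$ with non-negative weights. This answered a question of Liu [Liu].

In the relative case, for $p$ odd and $K/\mathbb Q_p$ finite, Mondal [Mon, Thm. 1.2.7] states that finite height implies semistability on the cover obtained by taking $p^m$-th roots of $T_1,\dots,T_r$ only. He leaves the existence of a semistable extension to $\mathcal X$ open.

That statement needs correcting when $d>r$ and $m\ge1$. Suppose $\zeta_p\in K$, let $R=\mathcal O_K\langle T^{\pm1}\rangle$, and let $\mathbb L$ be the permutation representation on the $p$-th roots of $T$. It is trivial on $G_\infty$, so it has height $0$. The cover of [Mon] is $\mathcal X_{K(\pi_m)}$. At its point $T=1+\pi_m$, the representation is ramified with finite image, hence not semistable. The example also contradicts [Mon, Prop. 4.1.3], and we use no result of that paper.

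For arbitrary local systems, semistability can be tested at Shilov points [DLMS]. By Guo–Yang [GY], it can also be tested on an "effective" set of classical points, such as the union of the full residue discs over a Zariski dense set. They show that density of the reductions alone is not enough. De Rham local systems on smooth projective curves are potentially semistable [Cur], in a sense slightly weaker than the existence of a finite étale cover.

### 1.3. New results

Weights are Hodge–Tate weights, with $\mathbb Q_p(-1)$ of weight $1$.

**Theorem A.** *Let $\mathbb L$ be a $\mathbb Z_p$-local system on $\mathcal X$, let $(V,\rho)=\mathbb L[1/p]$, and let $h\ge0$. The following are equivalent.*

1. *$\mathbb L$ has height $\le h$.*
2. *$\rho|_{G_m}$ extends to a semistable representation $\rho^{\rm st}$ of $G$ with weights in $[0,h]$.*
3. *$\rho|_{G_\infty}$ extends to a semistable representation of $G$ with weights in $[0,h]$.*

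*The extension in (2) is unique, and there is a unique homomorphism $\tau:\Delta\to GL(V)$ with*
$$\rho(g)=\tau(\bar c(g))\rho^{\rm st}(g),\qquad \rho^{\rm st}(g)\tau(\delta)\rho^{\rm st}(g)^{-1}=\tau(\chi(g)\delta).\tag{1}$$
*The functor $\rho\mapsto(\rho^{\rm st},\tau)$ is a tensor equivalence from finite height local systems up to isogeny to pairs satisfying the second identity, with $\rho^{\rm st}$ semistable of non-negative weights.*

A *classical point* is an element $x\in\mathcal X(F)$ with $F/K$ finite. Choosing a lift to $\bar R$ gives a map $G_F\to G$. We write $I_x$ for the inertia group of $F$ and $V_x$ for the resulting representation.

At a smooth closed point $z$ of $X_k$, exactly one $T_j$ vanishes. Put $K_z=K\otimes_{W(k)}W(k(z))$. The *Teichmüller point* $[z]\in\mathcal X(K_z)$ is the unique lift of $z$ at which $T_i=[T_i(z)]$ for all $i\ne j$.

A *test point* is a classical point $x_0$ with $\bar c(I_{x_0})=\Delta$. Lemma 1 constructs one over every smooth closed point. If $m=0$, every classical point is a test point.

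**Theorem B.** *Let $V$ be any $p$-adic representation of $G$, and $Z$ a Zariski dense set of smooth closed points of $X_k$. The following are equivalent.*

1. *$V$ is semistable on $\mathcal X_m$.*
2. *$V$ is semistable on $\mathcal X_n$ for some $n$.*
3. *For each $z\in Z$, $V_{[z]}$ is semistable over $K_z(\pi_n)$ for some $n=n(z)$.*

*They hold if $V_{[z]}$ has finite height for every $z\in Z$. If they hold and $V_{x_0}$ is semistable at one test point $x_0$, then $V$ is semistable on $\mathcal X$.*

Thus $V$ is semistable if and only if it is semistable at $x_0$ and at the points $[z]$, $z\in Z$. If $\zeta_p\notin K^{\rm ur}$, the Teichmüller points alone suffice. The example in §1.2 shows that $x_0$ cannot be omitted in general.

**Corollary C.** *Let $V\neq0$ have finite height.*

1. *For a classical point $x$, $V_x$ is semistable if and only if $\tau(\bar c(I_x))=1$.*
2. *Let $s\le m$ be maximal with $\#(\mathbb Z/p^s)^\times\le\dim V$. Then $V$ is semistable on $\mathcal X_s$, and this bound is sharp. In particular, $V$ is semistable if $\dim V<p-1$.*
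3. *If a finite étale cover of $\mathcal X$ makes all finite height local systems semistable at every classical point, its degree is divisible by $p^{md}$. So $\mathcal X_m$ has the least possible degree.*

As in [Mon], we pass to Shilov points and use Gao's theorem over a perfect residue field. Descent across inseparable residue extensions by Frobenius, and testing a finite group action at one point, are ideas from [GY]. The extension $\rho^{\rm st}$ comes from a different observation: the condition for it to exist is polynomial in $c(g)$, and it holds on $p^m\mathbb Z_p^d$. This avoids the relative overconvergence statement proposed for this purpose in [Mon].

## 2. Results used

**(F1) Perfect residue fields.** Over $W(k')[[u]]$ with $k'$ perfect, a Kisin lattice is free and is unique if it exists. Lattices in semistable representations have Kisin lattices, and these have height $\le h$ exactly when the weights lie in $[0,h]$ [Kis, §§1.2, 2.1]. Finite height representations become semistable over a finite layer of the Kummer tower [Gao1, Thm. 1.1.16].

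Over such a field $F$, semistability depends only on the restriction to inertia. For $F'/F$ finite, $B_{\rm st}^{G_{F'}}$ is the maximal absolutely unramified subfield of $F'$. Taking coordinates gives:

$(*)$ *If a semilinear $B_{\rm st}$-representation of $G_F$ has an invariant basis, then every vector with open stabilizer is fixed by $I_F$.*

**(F2) Imperfect residue fields** ([Bri], [Mor], [Ohk]; see [Gao2, §§2.2–2.3]). A *local field* here is a complete discretely valued field $F$ of mixed characteristic whose residue field has a finite $p$-basis. Choose a Cohen subring $\mathcal O_{F_0}\subset\mathcal O_F$, and let $C=\widehat{\bar F}$. Form the $p$-completed divided power envelope of
$$\mathcal O_{F_0}\otimes_{\mathbb Z}W(\mathcal O_C^\flat)\to\mathcal O_C/p,$$
compatibly with the divided powers on $(p)$. Invert $p$ and $t$, and adjoin the variable $\log[p^\flat]$. Call the result $\mathcal B_F$.

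This ring is a domain with $\mathcal B_F^{G_F}=F_0$. It is unchanged by finite unramified extensions, and equals $B_{\rm st}$ when the residue field is perfect. A representation $V$ is semistable if and only if $\mathcal B_F\otimes V$ has an invariant basis. De Rham representations are potentially semistable.

**(F3) Rigidity** [LZ, Thms. 1.3, 3.9]. If $V$ is de Rham at one classical point, it is a de Rham local system, with constant weights. In particular it is de Rham at the Shilov points. The vector bundle with connection $D_{\rm dR}(V)$ commutes with pullback.

**(F4) Semistable local systems** ([DLMS, Thms. 1.1, 1.6–1.8, §3, App. B]; see also [Ino, §6]). Write $A_{\inf},B_{\rm cris},B_{\rm dR}^+,B_{\rm dR}$ for the period rings of the perfectoid ring $\widehat{\bar R}$. Embed $\mathfrak S$ in $A_{\inf}$ by $T_i\mapsto[T_i^\flat]$. Let $S$ be the $p$-completed divided power envelope of $\mathfrak S\to R$.

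A log $F$-isocrystal on $X\otimes\mathbb F_p$ is a finite projective $S[1/p]$-module $\mathcal D$ with an integrable quasi-nilpotent log connection and a horizontal isomorphism $\varphi^*\mathcal D\cong\mathcal D$. The connection consists of commuting operators $N_i$ over $T_i\partial/\partial T_i$. The group $G$ acts on $B_{\rm cris}\otimes_S\mathcal D$ by the Taylor formula
$$g(b\otimes w)=\sum_{\alpha\in\mathbb N^d}g(b)\,\frac{c(g)^\alpha t^{|\alpha|}}{\alpha!}\otimes N^\alpha w.\tag{2}$$

The following conditions are equivalent, and define semistability of $V=\mathbb L[1/p]$.

- $V$ is semistable over each Shilov field $L_\xi=\operatorname{Frac}\widehat R_\xi$, where $\xi$ is a generic point of $X_k$. This is the purity theorem.
- $\mathbb L$ comes from an analytic log prismatic $F$-crystal.
- There is a $(\varphi,G)$-equivariant isomorphism $B_{\rm cris}\otimes_S\mathcal D\cong B_{\rm cris}\otimes V$ for some log $F$-isocrystal $\mathcal D$.

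The value of the prismatic crystal on $\mathfrak S$ is a Kisin lattice $\mathfrak M$. One may take for $\mathcal D$ its crystalline realization $S[1/p]\otimes_{\varphi,\mathfrak S}\mathfrak M$, with comparison map $s\otimes y\mapsto s\varphi(y)$.

Semistable local systems are stable under tensor products and duals. They are semistable at all classical points [GY, Thm. 1.1].

**(F5) The fundamental exact sequence** ([Tsu, Thm. A3.26]; [CN, §2.4]). An element of $B_{\rm cris}^{\varphi=1}$ whose image in $B_{\rm dR}$ lies in $B_{\rm dR}^+$ belongs to $\mathbb Q_p$.

**(F6) Isocrystals at a point** [Bre, §6]. If $F$ has perfect residue field, a log $F$-isocrystal on $\mathcal O_F/p$ comes from a $(\varphi,N)$-module. Hence the representation (2) acquires an invariant basis over $B_{\rm st}$.

**Lemma 1.** *There is a test point over every smooth closed point $z$. For any test point $x_0$, we have $G=I_{x_0}G_m$.*

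*Proof.* We may assume $m\ge1$. Let $T_j(z)=0$, and choose $\mathbb F_p$-linearly independent elements $a_i\in\bar k$ for $i\ne j$. Over a finite unramified extension of $K$, lift $z$ by
$$T_i(x_0)=[T_i(z)](1+\pi[a_i])\qquad(i\ne j).$$

Suppose $\prod_iT_i(x_0)^{n_i}$ is a $p$-th power in $K^{\rm ur}$. Taking valuations gives $p\mid n_j$. The $p$-th power of a principal unit is $1$ modulo $\pi^2$, so $\sum_{i\ne j}n_ia_i=0$. Hence $p$ divides every $n_i$.

By Kummer theory, the homomorphism $\bar c:I_{x_0}\to\Delta$ is surjective modulo $p$, and therefore surjective. The last assertion follows because $\bar c$ identifies $G/G_m$ with $\Delta$. ∎

## 3. Inertia at a Shilov point

**Lemma 2.** *Let $F_1,F_2$ be local fields. Suppose either that $F_1\subset F_2$, or that $F_1/F_2$ is finite with purely inseparable residue extension. Let $M$ be the larger field. Then there is a $G_M$-equivariant $\mathbb Q_p$-algebra map $\mathcal B_{F_1}\to\mathcal B_{F_2}$.*

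*Proof.* Let $k_i$ be the residue fields and $s_i:k_i\to\mathcal O_M/p$ the maps given by the Cohen subrings. Choose $n_0$ with $k_1^{p^{n_0}}\subset k_2$. The elements $s_2(a^{p^{n_0}})-s_1(a)^{p^{n_0}}$ lie in the nilpotent maximal ideal of $\mathcal O_M/p$. So for large $n$,
$$s_2(a^{p^n})=s_1(a)^{p^n}\qquad\text{for all }a\in k_1.$$

Cohen rings are formally smooth over $\mathbb Z_p$, so $a\mapsto a^{p^n}$ lifts to a map $\psi$ between them. Then $\psi\otimes\varphi^n$ covers the $p^n$-th power map $\mathcal O_{C_1}/p\to\mathcal O_{C_2}/p$. It therefore extends equivariantly to the completed divided power envelopes, sending $t$ to $p^nt$. Finally, send $\log[p^\flat]$ to $p^n\log[p^\flat]$. ∎

**Proposition 3.** *Let $L$ be a local field and $V$ a de Rham representation of $G_L$. There is an open normal subgroup $J\subset I_L$ such that, for every extension of local fields $F/L$:*

*(a) if $I_F$ maps into $J$, then $V$ is semistable over $F$;*

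*(b) the converse holds if $F$ has perfect residue field.*

*Proof.* Choose a finite Galois extension $M/L$ over which $V$ is semistable. Let $M'$ be its maximal unramified subextension. Lemma 2 gives a map $\mathcal B_M\to\mathcal B_{M'}=\mathcal B_L$. Hence $\mathcal B_L\otimes V$ has a $G_M$-invariant basis $(e_i)$.

The domain $Q=\mathcal B_L^{G_M}$ is integral over $Q^{\operatorname{Gal}(M/L)}=L_0$, so it is a field. Put
$$D=(\mathcal B_L\otimes V)^{G_M}=\bigoplus_iQe_i,$$
and let $J$ be the kernel of the action of $I_L$ on $D$.

For $F/L$, Lemma 2 gives a $G_F$-equivariant map $\Psi:D\to\mathcal B_F\otimes V$ that takes $(e_i)$ to a basis. It is injective because $Q$ is a field.

In case (a), the kernel of $G_F$ on $D$ is $G_{F'}$ for a finite unramified Galois extension $F'/F$. The $G_{F'}$-invariants of $\mathcal B_F\otimes V$ are then $\bigoplus F'_0\Psi(e_i)$. Galois descent for $F_0'/F_0$ gives a $G_F$-invariant basis.

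For (b), the vectors of $\Psi(D)$ have open stabilizers, so $I_F$ fixes them by $(*)$. Since $\Psi$ is injective, $I_F$ acts trivially on $D$. ∎

Now let $L=L_\xi$, where $T_j(\xi)=0$. It has uniformizer $\pi$, and the $\bar T_i$ with $i\ne j$ form a $p$-basis of its residue field $\kappa$. The corresponding Shilov field of $X_n$ is
$$L_n=L(\pi_n,\ T_i^{1/p^n}:i\ne j).$$

**Proposition 4.** *Let $k'\supset\kappa$ be a perfect field. Embed $L$ in $F=K\otimes_{W(k)}W(k')$ by $T_i\mapsto[\bar T_i]$ for $i\ne j$. If a de Rham representation $V$ of $G_L$ is semistable over some $F(\pi_n)$, then it is semistable over $L_m$.*

*Proof.* Let $J$ be as in Proposition 3. Put $L_\infty=\bigcup L_n$, and let $I_s=I_L\cap G_{L_s}$ for $s\le\infty$.

*Step 1: $I_\infty\subset J$.* The subfield $L^{\rm pf}=K\otimes W(\kappa^{\rm perf})$ of $F$ is the completion of $L(T_i^{1/p^\infty}:i\neq j)$. The fields $L^{\rm pf}(\pi_n)\subset F(\pi_n)$ have perfect residue fields and a common uniformizer. Eisenstein polynomials stay Eisenstein, so the map between their inertia groups is surjective. The inertia group of $L^{\rm pf}(\pi_n)$ contains $I_\infty$, and Proposition 3(b) applies.

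*Step 2: $\mu_{p^\infty}(L^{\rm ur}L_\infty)=\mu_{p^m}$.* The corresponding statement holds for $L^{\rm ur}$, because $K^{\rm ur}(\zeta_{p^{m+1}})/K^{\rm ur}$ is ramified and $\pi$ is a uniformizer of $L^{\rm ur}$.

The field $L^{\rm ur}L_\infty$ is built from $L^{\rm ur}$ by steps $M\subset M(a^{1/p})$ of degree $p$. Here $a$ is either a uniformizer or a unit whose residue is not a $p$-th power. Suppose such a step adds a $p$-power root of unity $\zeta$, which we may choose with $\zeta^p\in M$. Then $\zeta_p\in M$, since its degree is prime to $p$. Kummer theory gives $a\in\langle\zeta^p\rangle M^{\times p}$, which is impossible in both cases.

*Step 3: $I_m\subset J$.* By Step 2 there is $\gamma\in I_\infty$ with $v_p(1-\chi(\gamma))=m$. For $g\in I_L$, the cocycle relation gives
$$c(g\gamma g^{-1})=(1-\chi(\gamma))\,c(g).$$
Since $[L^{\rm ur}L_s:L^{\rm ur}]=p^{sd}$ for all $s$, we have $c(I_L)=\mathbb Z_p^d$. So every element of $I_m$ lies in a coset $g\gamma g^{-1}I_\infty$. As $J$ is normal, it contains $I_m$. Now apply Proposition 3(a). ∎

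## 4. The equivalences in Theorem B

The implication (1)⇒(2) is trivial. For (2)⇒(3), note that $[z]$ lifts to $\mathcal X_n(K_z(\pi_n))$. By (F1), finite height at the points $[z]$ also implies (3).

Assume (3). By (F3), $V$ is de Rham, and after a Tate twist its weights lie in some $[0,h]$. Proposition 4 for $\operatorname{Spf}\mathcal O_{K_z}$ shows that every $V_{[z]}$ is semistable over $K_z(\pi_m)$. Fix a stable lattice $\mathbb L\subset V$ and a generic point $\xi$ of $X_k$. By purity on $X_m$, it suffices to show that $V$ is semistable over $(L_\xi)_m$.

**Choosing a basis.** Shrink $X$ to a smooth connected affine neighbourhood of $\xi$, and shrink $Z$ accordingly. Then $\mathfrak S=R_0[[u]]$, where $R_0$ is $p$-completely étale over $W(k)\langle T_i^{\pm1}:i\ne j\rangle$.

A nonzero element of $(R_0/p)((u))$ becomes a unit once its leading coefficient is inverted. So the colimit of these rings over the neighbourhoods of $\xi$ is a field. After shrinking again, $\mathcal M(\mathbb L)/p$ is free, and hence so is $\mathcal M(\mathbb L)$. Let $\Phi$ be its Frobenius matrix.

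Put $v=u^{1/p^m}$. Let $\Phi_z$ be the specialization of $\Phi$ along the Frobenius-equivariant map $R_0\to W(k(z))$. Applying (F1) over $K_z(\pi_m)$ gives an invertible matrix $P_z$ over $W(k(z))((v))^\wedge_p$, and matrices $C_z,C'_z$ over $W(k(z))[[v]]$, with
$$\Phi_z\varphi(P_z)=P_zC_z,\qquad C_zC_z'=E^h.\tag{3}$$

**A uniform bound on poles.** Work modulo $p^s$, and let $\operatorname{ord}$ denote the least exponent of $v$ occurring in a matrix. From (3),
$$\varphi(P_z)=\Phi_z^{-1}P_zC_z,\qquad\varphi(P_z^{-1})=E^{-h}C_z'P_z^{-1}\Phi_z.$$
Since $\varphi$ multiplies $\operatorname{ord}$ by $p$, we obtain
$$(p-1)\operatorname{ord}P_z\ge\operatorname{ord}\Phi^{-1},\qquad(p-1)\operatorname{ord}P_z^{-1}\ge\operatorname{ord}E^{-h}+\operatorname{ord}\Phi.$$
These bounds depend on $s$ but not on $z$.

**Passing to the generic point.** Let $\Pi=\prod_{z\in Z}k(z)$, a perfect ring with $W(\Pi)=\prod W(k(z))$. The bounds say that $(P_z)_z$ is an invertible matrix over $W(\Pi)((v))^\wedge_p$. The families $(C_z)$ and $(C'_z)$ are matrices over $W(\Pi)[[v]]$, and (3) holds for these families.

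Since $Z$ is dense, the domain $R_0/p$ injects into $\Pi$. Choose a prime $\mathfrak q\subset\Pi$ lying over zero. Then $k'=\operatorname{Frac}(\Pi/\mathfrak q)$ is a perfect field containing $\kappa$, and the induced map $R_0\to W(k')$ sends $T_i$ to $[\bar T_i]$.

Specializing (3) to $k'$ shows that $\mathbb L$ has finite height over $F(\pi_m)$, where $F=K\otimes W(k')$. By Gao's theorem, $V$ is semistable over some $F(\pi_n)$. Proposition 4 now gives semistability over $(L_\xi)_m$. ∎

## 5. A second Galois action

**Proposition 5.** *Suppose $V=\mathbb L[1/p]$ is semistable on $\mathcal X_m$. There is a log $F$-isocrystal $\mathcal D$ on $X\otimes\mathbb F_p$ and a $(\varphi,G_m)$-equivariant isomorphism*
$$B_{\rm cris}\otimes_S\mathcal D\cong B_{\rm cris}\otimes V.$$
*If $\mathfrak M_m$ is the Kisin lattice given by (F4) on $X_m$, the image of $\mathcal D$ is $S[1/p]\,\varphi^{m+1}(\mathfrak M_m)$.*

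*Proof.* Let $\mathfrak S_m=\mathfrak S[T_1^{1/p^m},\dots,T_d^{1/p^m}]$ and $S_m$ be the rings of $X_m$. Let $\mathcal D_m=S_m[1/p]\otimes_\varphi\mathfrak M_m$, with connection operators $N_i'$.

The map $\varphi^m$ sends $\mathfrak S_m$ into $\mathfrak S$ and $T_i^{1/p^m}$ to $T_i$. It extends to a divided power map $S_m\to S$, which lifts a morphism of log schemes $X\otimes\mathbb F_p\to X_m\otimes\mathbb F_p$. Let
$$\mathcal D=S\otimes_{\varphi^m,S_m}\mathcal D_m$$
be the pullback $F$-isocrystal.

Define $\iota:\mathcal D\to\mathcal D_m$ by $\iota(s\otimes w)=s\varphi^m(w)$. It commutes with $\varphi$. It induces an isomorphism $S_m\otimes_S\mathcal D\cong\mathcal D_m$, because the Frobenius of $\mathcal D_m$ linearizes to an isomorphism. The relation $N_i'\varphi=p\varphi N_i'$ gives $N_i'\iota=p^m\iota N_i$.

The Kummer cocycle of $X_m$ is $c/p^m$. So the actions (2) for $\mathcal D$ and $\mathcal D_m$ agree on $G_m$. Composing $\iota$ with the comparison map of $\mathcal D_m$ proves both assertions. ∎

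Let $\sigma$ be the semilinear action of $G$ on $B_{\rm cris}\otimes V$ transported from $\mathcal D$. Write $\rho$ also for the diagonal action. Both commute with $\varphi$, and they agree on $G_m$. Put
$$a(g)=\rho(g)\sigma(g)^{-1}\in B_{\rm cris}^{\varphi=1}\otimes\operatorname{End}V.$$
This depends only on $gG_m$.

The subgroup $H=G_m\cap\ker(\chi\bmod p^m)$ is open and normal in $G$. For $\gamma\in H$ we have
$$a(g)\rho(\gamma)=\rho(g)\,\sigma(g^{-1}\gamma g)\,\sigma(g)^{-1}=\rho(\gamma)a(g).\tag{4}$$

**End of the proof of Theorem B.** Suppose in addition that $V_{x_0}$ is semistable at a test point $x_0$. Specialize $\rho$ and $\sigma$ at the chosen lift of $x_0$, and extend scalars to $B_{\rm st}$. Both actions then have invariant bases: $\rho$ by hypothesis and $\sigma$ by (F6). The identity map between them has open stabilizer, so by $(*)$ it is $I_{x_0}$-equivariant. Thus for $g\in I_{x_0}$, the element $a(g)-1$ vanishes at this point.

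By (4), $a(g)-1$ defines an element of $(B_{\rm dR}\otimes\operatorname{End}V)^H$. This is a horizontal section of $D_{\rm dR}(\operatorname{End}V)$ on the connected smooth cover of $\mathcal X$ defined by $H$. It vanishes at a classical point, so it is zero. By (F5), $a(g)=1$ already over $B_{\rm cris}$.

Since $G=I_{x_0}G_m$, we get $\sigma=\rho$. So $V$ is semistable by (F4). ∎

## 6. Proof of Theorem A

### 6.1. Kisin lattices

The first two parts of the next lemma adapt intersection arguments from [DLMS] and [Kis, Lemma 2.1.15].

**Lemma 6.**

*(a) A Kisin lattice is unique if it exists. For a semistable local system, it has height $\le h$ if and only if the weights lie in $[0,h]$.*

*(b) The existence of a Kisin lattice of height $\le h$ in $\mathcal M$ depends only on $\mathcal M[1/p]$.*

*(c) If $\mathfrak M\subset\mathcal M(\mathbb L)$ has height $\le h$, then $\mathfrak M\subset A_{\inf}\otimes\mathbb L$, and $\mathfrak M$ spans $B_{\rm dR}^+\otimes V$ over $B_{\rm dR}^+$.*

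*Proof.* (a) For each generic point $\xi$ of $X_k$, there is a flat Frobenius-equivariant map
$$\mathfrak S\to\mathfrak S_\xi:=W(k(\xi)^{\rm perf})[[u]].$$
Since $X_k$ is reduced, $\mathfrak S/(p,u)$ injects into $\prod_\xi\mathfrak S_\xi/(p,u)$. By dévissage, the same holds modulo $(p^s,u^n)$. Hence an element of $\mathcal O_{\mathcal E}$ whose images lie in all the $\mathfrak S_\xi$ belongs to $\mathfrak S$.

A Kisin lattice $\mathfrak M$ is reflexive, so it is the kernel of a map between finite free modules. It follows that
$$\mathfrak M=\{y\in\mathcal M:\ y\in\mathfrak S_\xi\otimes\mathfrak M\text{ for all }\xi\}.$$
Each $\mathfrak S_\xi\otimes\mathfrak M$ is reflexive over a regular local ring of dimension two, hence free. It is unique by (F1), so $\mathfrak M$ is unique. The same description applies to $\varphi^*\mathfrak M$. So the height can be tested over the $\mathfrak S_\xi$, where (F1) applies.

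(b) Let $\mathfrak M'\subset\mathcal M'$ have height $\le h$. After scaling, we may assume $p^n\mathcal M'\subset\mathcal M\subset\mathcal M'$. Put
$$\mathfrak M=\mathfrak M'\cap\mathcal M=\ker(\mathfrak M'\to\mathcal M'/\mathcal M).$$
Then $\mathfrak M[1/p]=\mathfrak M'[1/p]$. Flatness of $\mathcal O_{\mathcal E}$ gives $\mathcal O_{\mathcal E}\otimes\mathfrak M=\mathcal M$.

The module $\mathfrak M[1/E]$ is projective, because it becomes so over the faithfully flat algebra $\mathfrak S[1/pE]\times\mathcal O_{\mathcal E}$. Also $\mathfrak M[1/p]\cap\mathfrak M[1/E]\subset\mathfrak M'\cap\mathcal M=\mathfrak M$. Finally, flatness of $\varphi$ gives $\varphi^*\mathfrak M=\varphi^*\mathfrak M'\cap\mathcal M$, which lies between $E^h\mathfrak M$ and $\mathfrak M$.

(c) Put $\tilde A=W(\bar R^\flat[1/\pi^\flat])$, so that $\tilde A\otimes\mathfrak M=\tilde A\otimes\mathbb L$.

Any finitely generated $\varphi$-stable $A_{\inf}$-submodule $U\subset\tilde A$ lies in $A_{\inf}$. Indeed, for $b\in U$, each Witt coordinate of $\varphi^n(b)$ is bounded independently of $n$. So the coordinates of $b$ are power-bounded and lie in $\bar R^\flat$.

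Apply this first to the module generated by the coordinates of $\mathfrak M$ in a basis of $\mathbb L$. This gives $\mathfrak M\subset A_{\inf}\otimes\mathbb L$.

Next let $\epsilon=(\zeta_{p^n})_n$ and $\eta=[\epsilon^{1/p}]-1$, so that $\varphi(\eta)\in E\eta A_{\inf}$. Let $U$ be generated by the elements $\eta^hf(\ell)$, with $f\in\mathfrak M^\vee$ and $\ell\in\mathbb L$. It is $\varphi$-stable because $\varphi(\mathfrak M^\vee)\subset E^{-h}\mathfrak M^\vee$. Hence $U\subset A_{\inf}$.

As $\mathfrak M[1/p]$ is projective, this gives $\eta^h\mathbb L\subset A_{\inf}[1/p]\,\mathfrak M$. Finally, $\eta$ is a unit in $B_{\rm dR}^+$, since $\theta(\eta)=\zeta_p-1$. ∎

### 6.2. The equivalences

The implication (2)⇒(3) is trivial. For (3)⇒(1), choose a $G$-stable lattice $\mathbb L'$ in the semistable extension. It has height $\le h$ by (F4) and Lemma 6(a). Since $\mathcal M(\mathbb L)[1/p]=\mathcal M(\mathbb L')[1/p]$, Lemma 6(b) applies.

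Assume (1), and let $\mathfrak M$ be the Kisin lattice.

*Step 1: $V$ is semistable on $\mathcal X_m$.* A reflexive module over the regular ring $\mathfrak S$ is locally free in codimension at most two. So $\mathfrak M$ is locally free along a dense open subset of $X_k=V(p,u)$. At each smooth closed point $z$ of this subset, it specializes to a Kisin lattice of height $\le h$ for $\mathbb L_{[z]}$. Theorem B applies.

*Step 2: identifying $\mathcal D$.* By Lemma 6(a) on $X_m$, we have $\mathfrak M_m=\mathfrak S_m\otimes\mathfrak M$, and the weights of $V$ lie in $[0,h]$. The elements $\varphi^n(E)$ with $n\ge1$ are units of $S[1/p]$. So Proposition 5 gives
$$\mathcal D=S[1/p]\,\varphi^{m+1}(\mathfrak M)=S[1/p]\,\varphi(\mathfrak M).$$
In particular $E^h\mathfrak M\subset\mathcal D$. By Lemma 6(c), $\mathcal D$ maps into $B_{\rm dR}^+\otimes V$.

*Step 3: $\sigma$ preserves $B_{\rm dR}^+\otimes V$.* Extend $\sigma$ semilinearly to $B_{\rm dR}\otimes V$. Let $y\in\mathfrak M$ and $w=E^hy\in\mathcal D$. By (2), the class of $\sigma(g)w$ in $(B_{\rm dR}^+/t^h)\otimes V$ is $P(c(g))$, where
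$$P(\lambda)=\sum_{|\alpha|<h}\lambda^\alpha\,\frac{t^{|\alpha|}N^\alpha w}{\alpha!}.$$
This is a polynomial in $\lambda$ with coefficients in a $\mathbb Q_p$-vector space.

Both $t$ and $g(E)$ generate $\ker\theta$ in $B_{\rm dR}^+$. For $g\in G_m$ we therefore have
$$\sigma(g)w=\rho(g)w=g(E)^h\rho(g)y\equiv0\pmod{t^h}.$$
Thus $P$ vanishes on $c(G_m)=p^m\mathbb Z_p^d$, and so $P=0$.

It follows that $g(E)^h\sigma(g)y\in t^hB_{\rm dR}^+\otimes V$ for every $g\in G$. Hence $\sigma(g)y\in B_{\rm dR}^+\otimes V$. By Lemma 6(c), these $y$ span $B_{\rm dR}^+\otimes V$, which proves the claim.

*Step 4: the extension.* The action $\sigma$ also preserves $B_{\rm cris}^{\varphi=1}\otimes V$. By (F5), it preserves $V$. Put $\rho^{\rm st}=\sigma|_V$. This agrees with $\rho$ on the open subgroup $G_m$, so it is continuous and has the same weights. The isomorphism of Proposition 5 is $G$-equivariant for $\rho^{\rm st}$ by construction. So $\rho^{\rm st}$ is semistable by (F4), which proves (2).

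### 6.3. Uniqueness and the twist

Fix a test point $x_0$. By $(*)$, a vector with open stabilizer in a semistable representation of $G$ is fixed by $I_{x_0}$. Since $G=I_{x_0}G_m$, every $G_m$-equivariant map between semistable representations is $G$-equivariant. So $\rho^{\rm st}$ is unique and functorial, and it is compatible with tensor products.

Define a function $\tau:\Delta\to GL(V)$ by $\tau(\bar c(g))=\rho(g)\rho^{\rm st}(g)^{-1}$. By (4), its values commute with $\rho^{\rm st}(H)$. They therefore commute with $\rho^{\rm st}(I_{x_0})$. Multiplicativity of $\rho$ says that
$$\tau(\bar c(g)+\chi(g)\delta)=\tau(\bar c(g))\,\rho^{\rm st}(g)\tau(\delta)\rho^{\rm st}(g)^{-1}.$$

For $g\in I_{x_0}$ we have $\chi(g)\equiv1\pmod{p^m}$, and $\bar c(g)$ runs through $\Delta$. So this identity shows that $\tau$ is a homomorphism. For general $g$ it then gives the second identity in (1).

Conversely, for any pair $(\rho^{\rm st},\tau)$ as in the theorem, formula (1) defines a continuous representation that agrees with $\rho^{\rm st}$ on $G_m$. It has finite height by §6.2. The two constructions are mutually inverse, also on morphisms. ∎

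## 7. Proof of Corollary C

(1) If $\tau(\bar c(I_x))=1$, then $\rho$ and $\rho^{\rm st}$ agree on $I_x$, so $V_x$ is semistable. Conversely, suppose $V_x$ is semistable. Apply $(*)$ to the identity map from $(V,\rho^{\rm st})_x$ to $V_x$. It shows that the two actions agree on $I_x$.

(2) The $p^n$-th cyclotomic polynomial is irreducible over $\mathbb Q_p$. So $GL(V)$ contains an element of order $p^n$ only if $\#(\mathbb Z/p^n)^\times\le\dim V$. Hence $\tau(p^s\Delta)=1$, and $\rho=\rho^{\rm st}$ on $G_s$.

For sharpness, let $1\le s\le m$, and let $G$ act on $\mathbb Z/p^s$ by $b\mapsto c_1(g)+\chi(g)b$. Put
$$V=\ker\big(\mathbb Q_p[\mathbb Z/p^s]\to\mathbb Q_p[\mathbb Z/p^{s-1}]\big),$$
of dimension $p^{s-1}(p-1)$. On $G_m$, this action agrees with the unramified action $b\mapsto\chi(g)b$. So $V$ has height $0$, and $\tau(\delta)$ is translation by $\delta_1$.

The inertia group of a point of $\mathcal X_{s-1}$ over a test point maps onto $p^{s-1}\Delta$, and $\tau$ is nontrivial on this subgroup. By (1), $V$ is not semistable on $\mathcal X_{s-1}$.

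(3) In the same way, $\mathbb Q_p[G/G_m]$ has height $0$, and its $\tau$ is the regular representation of $\Delta$. Let $y$ be any point of the cover over a test point $x_0$. By (1), $\bar c(I_y)=0$. So $p^{md}$ divides $[I_{x_0}:I_y]$, and hence the degree of $y$ over $x_0$. Summing over the fibre proves the claim. ∎

## References

- [Bre] C. Breuil, *Représentations p-adiques semi-stables et transversalité de Griffiths*, Math. Ann. 307 (1997).
- [Bri] O. Brinon, *Représentations cristallines dans le cas d'un corps résiduel imparfait*, Ann. Inst. Fourier 56 (2006).
- [CN] P. Colmez, W. Nizioł, *Syntomic complexes and p-adic nearby cycles*, Invent. Math. 208 (2017).
- [Cur] *A p-adic monodromy theorem for curves*, arXiv:2609.11106.
- [DLMS] H. Du, T. Liu, Y. S. Moon, K. Shimizu, *Log prismatic F-crystals and purity*, arXiv:2404.19603.
- [Gao1] H. Gao, *Breuil–Kisin modules and integral p-adic Hodge theory*, arXiv:1905.08555.
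- [Gao2] H. Gao, *Integral p-adic Hodge theory in the imperfect residue field case*, arXiv:2007.06879.
- [GY] H. Guo, Z. Yang, *Pointwise criteria of p-adic local systems*, arXiv:2409.19742.
- [Ino] K. Inoue, *Log prismatic F-crystals and realization functors*, arXiv:2505.01084.
- [Kis] M. Kisin, *Crystalline representations and F-crystals*, in Algebraic Geometry and Number Theory, Progr. Math. 253 (2006).
- [Liu] T. Liu, *A note on lattices in semi-stable representations*, Math. Ann. 346 (2010).
- [LZ] R. Liu, X. Zhu, *Rigidity and a Riemann–Hilbert correspondence for p-adic local systems*, Invent. Math. 207 (2017).
- [Mon] K. Mondal, *Potential semistability of finite height Galois representations: Relative case*, arXiv:2606.26043.
- [Mor] K. Morita, *Crystalline and semi-stable representations in the imperfect residue field case*, arXiv:1105.0846.
- [Ohk] S. Ohkubo, *The p-adic monodromy theorem in the imperfect residue field case*, arXiv:1205.3457.
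- [Tsu] T. Tsuji, *p-adic étale cohomology and crystalline cohomology in the semi-stable reduction case*, Invent. Math. 137 (1999).
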